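\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defname}[1]{\textbf{#1}}
\newcommand{\RLA}{\mathsf{RLA}}
\newcommand{\nRLA}{\nu\mathsf{RLA}}
\newcommand{\CRLA}{\mathsf{CRLA}}
\newcommand{\KA}{\mathsf{KA}}
\newcommand{\lKA}{\ell\mathsf{KA}}
\newcommand{\Aut}{\mathcal A}
\newcommand{\But}{\mathcal B}
\newcommand{\Mod}{\mathfrak M}
\newcommand{\lang}[1]{\mathcal L(#1)}
\newcommand{\sol}[1]{\langle #1\rangle}
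\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\pow}[1]{\mathcal P(#1)}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\begin{document}

\title[The cost of induction for right-linear grammars]{The cost of induction for right-linear grammars:\\ a doubly exponential speed-up via cyclic proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inclusion between regular languages can be proved by induction on least fixed points, or by a cyclic proof.
Das and De showed that, for right-linear grammars, their inductive theory $\RLA$ and their cyclic system $\CRLA$ prove the same inclusions.
We show that the two differ in efficiency by exactly two exponentials.
Some inclusions have cut-free cyclic proofs with $O(n)$ steps, although every inductive proof contains an expression of size $2^{2^{\Omega(n)}}$.
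A new method of extracting invariants gives a matching upper bound.
The lower bound is unconditional, and it also shows that removing the redundant right induction axiom from Kleene algebra has doubly exponential cost.

Finally we extend the completeness of $\RLA$ from equations to consequences of arbitrary finite sets of hypotheses.
Unlike that of Kleene algebra, the resulting Horn theory is decidable and has the finite model property.
Here the cost of induction is triply exponential.
\end{abstract}

\maketitle

\section{Introduction}

Induction is the standard principle for reasoning about regular languages algebraically.
Kleene algebra ($\KA$) has two induction axioms, one for each side of a product, and proves every valid equation between regular expressions \cite{Koz94,Kro91}.
One of the two is enough.
The completeness of \emph{left-handed} Kleene algebra ($\lKA$) follows from work of Krob and Boffa \cite{Kro91,Bof95}, and was later given direct proofs \cite{KS20,DDP18}.
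Das and De \cite{DD24} went further and dispensed with products.
Their \emph{right-linear algebra} ($\RLA$) has only sums, prefixing by letters and least fixed points, and it too is complete.

Cyclic proofs offer an alternative to induction.
They need no invariants and can be found by direct proof search.
The completeness arguments of \cite{DDP18,DD24} first find a cyclic proof and then extract invariants from it.
Whether such an extraction is possible is a basic question of cyclic proof theory, and the answer depends on the logic \cite{Sim17,BT17}.
When it is possible, one wants to know its cost.
A cheap extraction would make cycles a convenient notation for induction, while a necessarily expensive one would make them a better method of proof.
In this work we determine that cost for right-linear grammars.

\subsection*{Contribution}
Our first main result is a lower bound (Theorem~\ref{thm:lower}).
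Take a complete deterministic automaton whose $n$ states are all final, and consider the statement that it accepts every word.
In the cyclic system $\CRLA$ of \cite{DD24} this is proved by visiting each state once.
We give such an automaton, written as an expression of size $O(n)$ over two letters, for which every $\RLA$ proof uses induction on an expression of size $2^{2^{\Omega(n)}}$, with $2^{\Omega(n)}$ nested fixed points.
This remains true if the proof may use arbitrary lemmas, quantifiers and greatest fixed points.
The same statement has $\KA$ proofs of polynomial size, but only doubly exponential $\lKA$ proofs (Theorem~\ref{thm:ka}).
Thus no proof of left-handed completeness can yield short derivations.

Our second main result is a matching upper bound (Theorem~\ref{thm:upper}): a $\CRLA$ proof of size $n$ can be turned into an $\RLA$ proof of size $2^{2^{O(n)}}$.
A direct product construction tracks tuples of sequents and has $2^{O(n\log n)}$ states.
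We replace it by a recursion that repeatedly halves the sets being tracked.

Our third main result uses the same construction to show that, whatever its cost, induction loses no consequences.
For every finite set $H$ of inequalities, $\RLA+H$ proves exactly the inequalities true in all finite transition systems satisfying $H$ (Theorem~\ref{thm:horn}).
This consequence relation is \textsc{ExpTime}-complete, but its proofs can require triply exponential expressions (Theorem~\ref{thm:triple}).
By contrast, the Horn theory of Kleene algebra is undecidable, and that of its $*$-continuous models is $\Pi^1_1$-complete \cite{Koz02}.

Figure~\ref{fig:summary} collects the bounds for $\RLA$.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|l|c|c|}
\hline
Given, of size $n$ & Lower bound & Upper bound\\ \hline
a $\CRLA$ proof & $2^{2^{\Omega(n)}}$ (Thm.~\ref{thm:lower}) & $2^{2^{O(n)}}$ (Thm.~\ref{thm:upper})\\
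a valid inclusion & $2^{2^{\Omega(n)}}$ (Thm.~\ref{thm:lower}) & $2^{2^{O(n^2)}}$ (Prop.~\ref{prop:monoid})\\
a valid Horn formula & $2^{2^{2^{\Omega(\sqrt n)}}}$ (Thm.~\ref{thm:triple}) & $2^{2^{2^{O(n)}}}$ (Thm.~\ref{thm:horn})\\ \hline
\end{tabular}
\caption{Worst-case size of a shortest $\RLA$ proof.}
\label{fig:summary}
\end{figure}

\subsection*{Other related work}
Worthington \cite{Wor08} studied the generation of $\KA$ proofs, and Das \cite{Das20} gave an exponential translation from cyclic to inductive proofs in arithmetic.
We know of no published lower bound for the translations of \cite{DDP18,DD24}.

Showing a regular identity unprovable by means of a model built from a finite group goes back to Conway \cite{Con71}.
Kozen \cite{Koz90} showed that the two induction axioms of $\KA$ are independent.
Since $\RLA$ is complete, our model must violate some instances of induction, and the point is to determine which.
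To show that those instances are large we use McNaughton's method for group languages \cite{McN67,McN69}, and the connection between cycle rank and expression size due to Gruber and Holzer \cite{GH08}.

Our Covering Lemma is a version of the commutative identity of iteration theories, whose derivability from induction is due to \'Esik \cite{Esi97}.
What is new there is the size bound.
The finite models of Section~\ref{sec:horn} are in the tradition of Pratt's constructions for dynamic logic \cite{Pra79}, which however have Boolean operations available.
Hofmann \cite{Hof05} developed proof theory for related description logics.
For automaton constructions handling restricted hypotheses in $\KA$, see \cite{CK26}.

\section{Expressions, proofs and automata}

This section recalls the systems of \cite{DD24} and records the cost of solving systems of equations in them.
We fix a finite alphabet $A$ of letters $a,b,\dots$.

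\subsection{Inductive proofs}
\defname{Expressions} are given by
\[
e,f \quad::=\quad 0 \ \mid\ 1 \ \mid\ X \ \mid\ e+f \ \mid\ ae \ \mid\ \mu X e .
\]
The \defname{size} $|e|$ is the number of nodes of the syntax tree of $e$, and its \defname{depth} is the largest number of binders on a branch.
A closed expression denotes a language $\lang e\subseteq A^*$, where $1$ is $\{\epsilon\}$ and $\mu$ is the least fixed point.
We write $e\leq f$ for $e+f=f$.

The theory $\RLA$ says that $+$ is associative, commutative and idempotent with unit $0$, that $a0=0$ and $a(e+f)=ae+af$, and:
\begin{itemize}
\item (Prefix) $e(\mu Xe(X))\leq \mu Xe(X)$.
\item (Induction) $e(f)\leq f\implies \mu Xe(X)\leq f$.
\end{itemize}
We call the latter an instance of Induction \defname{on} $\mu Xe(X)$.
The theory $\nRLA$ has a further binder $\nu X e$ and the dual axioms:
\begin{itemize}
\item (Postfix) $\nu Xe(X)\leq e(\nu Xe(X))$.
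\item (Coinduction) $f\leq e(f)\implies f\leq \nu Xe(X)$.
\end{itemize}

\begin{convention}[Proofs]
Expressions are taken up to renaming of bound variables, and substitution avoids capture.
A \defname{proof} in one of these theories is a derivation from instances of its axioms in first-order logic with equality, and its size is its number of symbols.
Lines may be reused.
The rule that passes from $e(X)=f(X)$ to $\mu Xe(X)=\mu Xf(X)$ is derivable by Induction on these two expressions, and is counted in that way.
Free variables of additional hypotheses are treated as constants.

Our lower bounds are semantic, so the choice of calculus is immaterial.
Our upper bounds use only quantifier-free equational reasoning and modus ponens.
\end{convention}

\subsection{Cyclic proofs}
A \defname{sequent} $e\to\Gamma$, where $\Gamma$ is a finite set of expressions, stands for $e\leq\sum\Gamma$.
Write $a\Gamma$ for $\{af:f\in\Gamma\}$.
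A $\CRLA$ \defname{proof} is a finite rooted graph of sequents, built from the rules of Figure~\ref{fig:rules}, in which every cycle passes through a $\mu$-$l$ step.
Such graphs are the finite presentations of the regular progressing preproofs of \cite{DD24}.
The \defname{size} of a $\CRLA$ proof is its number of nodes plus the size of its conclusion.

\begin{figure}[t]
\[
\frac{}{e\to e}\,\mathsf{id}\qquad
\frac{e\to\Gamma}{ae\to a\Gamma}\,\mathsf k_a\qquad
\frac{e\to\Gamma}{e\to\Gamma,f}\,\mathsf w\text{-}r
\]
\[
\frac{}{0\to\Gamma}\,0\text{-}l\qquad
\frac{e\to\Gamma\quad f\to\Gamma}{e+f\to\Gamma}\,{+}\text{-}l\qquad
\frac{e(\mu Xe(X))\to\Gamma}{\mu Xe(X)\to\Gamma}\,\mu\text{-}l
\]
\[
\frac{e\to\Gamma}{e\to\Gamma,0}\,0\text{-}r\qquad
\frac{e\to\Gamma,f,g}{e\to\Gamma,f+g}\,{+}\text{-}r\qquad
\frac{e\to\Gamma,f(\mu Xf(X))}{e\to\Gamma,\mu Xf(X)}\,\mu\text{-}r
\]
\caption{Rules of $\CRLA$.}
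\label{fig:rules}
\end{figure}

\subsection{Automata and their solutions}
An \defname{atom} is $1$ or a variable.
An \defname{automaton} has finitely many states and transitions $q\tr\alpha q'$, with $\alpha\in A\cup\{\epsilon\}$.
Each state $q$ has an \defname{output} $o(q)$, which is $0$ or an atom.
The size of an automaton is its number of states and transitions.
A set of states is \defname{closed} if no transition leaves it.
Reading $\epsilon e$ as $e$, a \defname{presolution} on a closed set $R$ is a family of expressions $(u_q)_{q\in R}$ with
\[
o(q)\leq u_q\qquad\text{and}\qquad \alpha u_{q'}\leq u_q
\]
for all $q\in R$ and all transitions $q\tr\alpha q'$.

\begin{lemma}[Least solutions, after Beki\'c \cite{Bek84}]
\label{lem:bekic}
For an automaton of size $m$ there are expressions $\sol q$, one for each state, such that:
\begin{enumerate}
\item $\RLA$ proves that the $\sol q$ form a presolution.
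\item From the inequalities saying that $u$ is a presolution on a closed set $R$, $\RLA$ derives $\sol q\leq u_q$ for all $q\in R$.
\end{enumerate}
The first proof has size $2^{\poly(m)}$.
The second has size $2^{\poly(m)}\poly(s)$, where $s$ is the total size of $u$.
\end{lemma}
\begin{proof}
Take fresh variables $X_q$ and put $I_q(\vec X):=o(q)+\sum_{q\tr\alpha r}\alpha X_r$.
For sets $V$ of states define, by downward recursion on $V$,
\[
t_{q,V}:=\begin{cases}X_q& \text{if }q\in V,\\
\mu X_q\, I_q\big((t_{r,V\cup\{q\}})_r\big)&\text{otherwise.}\end{cases}
\]
These have size $m^{O(m)}$.
Put $\sol q:=t_{q,\emptyset}$.
For a family $u$ write $t_{q,V}[u]$ for the result of substituting $u_r$ for $X_r$, for each $r\in V$.

First we show:
\begin{equation}
\label{eq:least}
\text{if $I_q(u)\leq u_q$ for all $q\notin V$, then $t_{q,V}[u]\leq u_q$ for all $q$.}
\end{equation}
Argue by downward induction on $V$.
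The case $q\in V$ is trivial.
For $q\notin V$ the inductive hypothesis gives $I_q((t_{r,V\cup\{q\}}[u])_r)\leq I_q(u)\leq u_q$, and Induction applies.
Only states reachable from $q$ are involved, so we obtain (2).
There are at most $m2^m$ inequalities to derive.

For (1) we show, again by downward induction on $V$, that every family of the form $s_q=t_{q,V}[w]$ satisfies $I_q(s)\leq s_q$ for $q\notin V$.
Fix $q\notin V$ and put $u_r:=t_{r,V\cup\{q\}}[s]$.
The inductive hypothesis gives $I_r(u)\leq u_r$ for $r\notin V\cup\{q\}$, and Prefix gives $I_q(u)\leq s_q=u_q$.
The families $u$ and $w$ agree on $V$, so \eqref{eq:least} yields $s_r\leq u_r$ for all $r$.
Hence $I_q(s)\leq I_q(u)\leq s_q$.
This recursion has height and branching at most $m$, and each level multiplies the size of the substituted expressions by $m^{O(m)}$.
\end{proof}

A \defname{projection} is a map $h$ from a closed set of states of one automaton to the states of another, such that $o(h(q))=o(q)$ and $q\tr\alpha q'$ implies $h(q)\tr\alpha h(q')$.
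Taking $u_q=\sol{h(q)}$ above, we have:

\begin{corollary}[Projection]
\label{cor:proj}
If $h$ is a projection then $\RLA\vdash\sol q\leq\sol{h(q)}$.
\end{corollary}

\begin{definition}[Syntax automata]
The automaton $\Aut_e$ has as states the nodes of the syntax tree of $e$, with root $\rt_e$.
A node $af$ has an $a$-transition to its child.
Sums and binders have $\epsilon$-transitions to their children, and each bound occurrence of a variable has an $\epsilon$-transition back to its binder.
Occurrences of $1$ and of free variables output themselves, and all other nodes output $0$.

The \defname{closure} $[v]$ of a node $v$ is defined from the root downwards.
It is the subexpression at $v$, with each variable bound above $v$ replaced by the closure of its binder.
\end{definition}

Closures have size at most $|e|^{|e|}$.
By Prefix, they provably form a presolution of $\Aut_e$.
The next lemma is the characterisation of canonical systems in \cite{DD24}.

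\begin{lemma}[Expressions as solutions]
\label{lem:root}
$\RLA\vdash e=\sol{\rt_e}$, by a proof of size $2^{\poly(|e|)}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:bekic}(2), applied to the closures, gives $\sol{\rt_e}\leq e$.
Conversely, let $e_v$ be the subexpression at $v$ with each variable bound at a node $w$ above $v$ replaced by $\sol w$.
Then $e_v\leq\sol v$ by induction from the leaves.
At a binder $v$ with child $v'$ we have $e_{v'}\leq\sol{v'}\leq\sol v$, which is the premiss of Induction for $e_v\leq\sol v$.
The other cases are immediate from Lemma~\ref{lem:bekic}(1).
\end{proof}

\section{A lower bound via partial models of induction}
\label{sec:lower}

In this section we exhibit the hard inclusions.
We then build a structure that refutes them and satisfies all axioms except certain instances of Induction, and we show that those instances are very large.
Throughout, $A=\{a,b\}$.\footnote{Further letters cannot help, since replacing them by $a$ turns proofs into proofs.}

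\subsection{A universality statement}
Fix $n\geq3$ and $Q:=\{0,\dots,n-1\}$.
Words act on $Q$ from the right.
We put $i\cdot a=i+1 \bmod n$, and $b$ exchanges $0$ and $1$ and fixes all other points.
These two permutations generate the symmetric group on $Q$.
Define
\[
\begin{array}{r@{\ :=\ }l@{\qquad}r@{\ :=\ }l}
G_n&X & G_i&\mu Y(1+aG_{i+1}+bY)\quad(2\leq i<n)\\[2pt]
G_1&1+aG_2+bX & F&\mu X(1+aG_1+bG_1)
\end{array}
\]
and $E:=\mu Z(1+aZ+bZ)$.
The expression $F$ describes the automaton on $Q$ with initial state $0$ and all states final.
It has size $O(n)$.

\begin{proposition}[Short cyclic proofs]
\label{prop:cyclic}
$E\to F$ has a $\CRLA$ proof with $O(n)$ nodes, each containing $O(n)$ symbols.
\end{proposition}
\begin{proof}
Put $F_0:=F$ and $F_i:=G_i[F/X]$ for $0<i<n$.
Each $F_i$ has size $O(n)$, and either is or unfolds to $1+aF_{i\cdot a}+bF_{i\cdot b}$.
Applying the rules for $\mu$ and $+$ and weakening, we reduce $E\to F_i$ to
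\[
1\to1,\qquad aE\to aF_{i\cdot a},\qquad bE\to bF_{i\cdot b}.
\]
The first is an identity.
The others follow by $\mathsf k_a$ and $\mathsf k_b$ from $E\to F_{i\cdot a}$ and $E\to F_{i\cdot b}$.
Every cycle unfolds $E$ on the left.
\end{proof}

The main result of this section is stated in terms of
\[
r(n):=\frac{2^{n/3}}{2n^3}.
\]

\begin{theorem}[Lower bound]
\label{thm:lower}
Every proof of $E\leq F$ in $\RLA$, or even in $\nRLA$, uses Induction on an expression of depth at least $r(n)$ and size at least $2^{r(n)}$.
\end{theorem}

\begin{remark}[Meets and sharing]
If meets were available then $F_0\cap\dots\cap F_{n-1}$ would be an invariant, giving a short inductive proof.
So the theorem shows that the simulation of meets in \cite{DD24} cannot be made efficient.
The bound on depth also shows that proofs remain exponential when repeated subexpressions are shared.
\end{remark}

\subsection{Languages with certificates}
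A language is \defname{dense} if every word is a factor of one of its words, and \defname{thin} otherwise.
Unions and products of two thin languages are thin: if $u$ is not a factor of a word of $K$, nor $v$ of a word of $L$, then $uv$ is not a factor of a word of $K\cup L$ or $KL$.

For $K\subseteq A^*$ and $S\subseteq Q$ put
\[
K^{-1}S:=\{i: i\cdot w\in S\text{ for all }w\in K\},
\qquad
S[K]:=\begin{cases}S&\text{if }K\neq\emptyset,\\ Q&\text{if }K=\emptyset.\end{cases}
\]

\begin{definition}[The structure $\Mod$]
The elements of $\Mod$ are the pairs $(K,S)$, with $K\subseteq A^*$ and $S\subseteq Q$, such that
\begin{equation}
\label{eq:admissible}
\text{if $K$ is dense then $|S|\leq n/3$.}
\end{equation}
We put $0:=(\emptyset,Q)$, $1:=(\{\epsilon\},Q)$, $a:=(\{a\},Q)$, $b:=(\{b\},Q)$, and
\[
(K,S)+(L,T):=(K\cup L,\ S\cap T),\qquad
(K,S)(L,T):=(KL,\ K^{-1}T\cap S[L]).
\]
\end{definition}

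Thus $(K,S)\leq(L,T)$ just if $K\subseteq L$ and $S\supseteq T$.
One may think of $S$ as the set of states from which $K$ is certified to be accepted.
Condition \eqref{eq:admissible} forbids certifying a dense language from many states at once.

\begin{lemma}[Semiring]
$\Mod$ is an idempotent semiring.
\end{lemma}
\begin{proof}
If $K\cup L$ is dense then so is $K$ or $L$, whence $|S\cap T|\leq n/3$.
If $KL$ is dense then both languages are nonempty and one is dense.
Either $|S[L]|=|S|\leq n/3$ or, since words act by permutations, $|K^{-1}T|\leq|T|\leq n/3$.
So both operations preserve \eqref{eq:admissible}.

Both bracketings of $(K,S)(L,T)(M,U)$ have second component
\[
(KL)^{-1}U\ \cap\ (K^{-1}T)[M]\ \cap\ S[LM].
\]
Distributivity holds because $K^{-1}S$ and $S[K]$ each preserve intersections in $S$ and turn unions in $K$ into intersections.
The laws for $0$ and $1$ follow from $K^{-1}Q=\emptyset^{-1}S=Q$ and $\{\epsilon\}^{-1}S=S$.
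\end{proof}

A set $S\subseteq Q$ is \defname{$K$-invariant} if $S\cdot w=S$ for all $w\in K$.
As $Q$ is finite, this is equivalent to $S\subseteq K^{-1}S$.
The $K$-invariant sets are the unions of orbits of the permutation group generated by $K$.
Let $W_K$ be the union of those orbits that have at most $n/3$ elements.

\begin{definition}[Iteration]
A language $K$ is \defname{wild} if $K^*$ is dense and $|W_K|>n/3$.
For $x=(K,S)$ let $S^\circ$ be the largest $K$-invariant subset of $S$, and put
\[
x^*:=\begin{cases}
(K^*,S^\circ)&\text{if $K^*$ is thin,}\\
(K^*,\emptyset)&\text{if $K$ is wild,}\\
(K^*,S^\circ\cap W_K)&\text{otherwise,}
\end{cases}
\qquad
x^\omega:=\begin{cases}
(\emptyset,Q)&\text{if }K=\emptyset,\\
(A^*,\emptyset)&\text{if }\epsilon\in K,\\
(\emptyset,\emptyset)&\text{otherwise.}
\end{cases}
\]
\end{definition}

All these pairs satisfy \eqref{eq:admissible}.
The operation $x^\omega$ is needed only for $\nRLA$.

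\begin{lemma}[Fixed points]
\label{lem:fix}
Let $x=(K,S)$, $y$ and $z$ be elements of $\Mod$.
\begin{enumerate}
\item $1+xx^*=x^*$ and $xx^\omega=x^\omega$.
\item If $K$ is not wild and $xy+z\leq y$, then $x^*z\leq y$.
\item If $y\leq xy+z$ then $y\leq x^\omega+x^*z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x^*=(K^*,T)$, $y=(L,V)$ and $z=(M,U)$.

(1) The second component of $1+xx^*$ is $K^{-1}T\cap S$.
If $K\neq\emptyset$ this is $T$, since $T$ is an invariant subset of $S$.
If $K=\emptyset$ it is $S=T$.
The second equation is immediate in each of the three cases.

(2) The hypothesis says that $KL\cup M\subseteq L$ and $V\subseteq K^{-1}V\cap S[L]\cap U$.
Hence $K^*M\subseteq L$, the set $V$ is $K$-invariant, and $V\subseteq(K^*)^{-1}U$.
It remains to show $V\subseteq T[M]$, so suppose $M\neq\emptyset$.
Then $L\neq\emptyset$, so $V\subseteq S$ and therefore $V\subseteq S^\circ$.
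If $K^*$ is thin we are done.
Otherwise $L\supseteq K^*M$ is dense, so $|V|\leq n/3$ by \eqref{eq:admissible}.
Every orbit inside $V$ then has at most $n/3$ elements, so $V\subseteq W_K$.

(3) If $K=\emptyset$ then $L\subseteq M$ and $V\supseteq S[L]\cap U\supseteq S[M]\cap U$, that is, $y\leq x^*z$.
Otherwise $x^\omega$ has second component $\emptyset$, so we need only compare languages.
If $\epsilon\in K$ there is nothing to show.
If not, $L\subseteq KL\cup M$ implies $L\subseteq K^*M$ by induction on the length of words.
\end{proof}

\subsection{Interpreting expressions}
We interpret expressions as affine maps on $\Mod$, following the translation into regular expressions in \cite{DD24}.
For each atom $Y$ define the \defname{coefficient} $e^Y\in\Mod$ as follows.
We put $0^Y:=0$ and $Y^Y:=1$, and $Z^Y:=0$ for atoms $Z\neq Y$.
Further,
\[
(e+f)^Y:=e^Y+f^Y,\qquad (ce)^Y:=c\,e^Y\quad(c\in A),
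\]
\[
(\mu Xe)^X:=0,\qquad(\mu Xe)^Y:=(e^X)^*e^Y\quad(Y\neq X).
\]
The coefficients of $\nu Xe$ are those of $\mu Xe$, except that $(e^X)^\omega$ is added to the coefficient of $1$.
Given an assignment $\rho$ of elements of $\Mod$ to variables, with $\rho(1):=1$, the value of $e$ is $\val e_\rho:=\sum_Ye^Y\rho(Y)$.
Call $\mu Xe$ \defname{wild} if the first component of $e^X$ is wild.
This does not depend on any assignment.

\begin{lemma}[Partial soundness]
\label{lem:sound}
If a $\nRLA$ proof does not use Induction on a wild expression, then its conclusion holds in $\Mod$ under every assignment satisfying its hypotheses.
\end{lemma}
\begin{proof}
By induction on $e$, the coefficient of $Y$ in $e[f/X]$ is $e^Y+e^Xf^Y$ if $Y\neq X$, and $e^Xf^X$ if $Y=X$.
In the case of a binder with variable $Z$ and body $g$, we may assume $Z\neq X$ and that $Z$ is not free in $f$.
Then $f^Z=0$, so $g[f/X]^Z=g^Z$, and the claim follows by distributivity.
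Consequently $\val{e[f/X]}_\rho=\val e_{\rho[X\mapsto\val f_\rho]}$, and first-order reasoning with equality is sound.

The axioms not involving fixed points hold because $\Mod$ is an idempotent semiring.
For the others put $x=e^X$, $z=\sum_{Y\neq X}e^Y\rho(Y)$ and $y=\val f_\rho$.
Then $e(f)$, $\mu Xe(X)$ and $\nu Xe(X)$ have the values $xy+z$, $x^*z$ and $x^\omega+x^*z$.
So Prefix and Postfix hold by Lemma~\ref{lem:fix}(1), Induction on non-wild expressions by (2), and Coinduction by (3).
\end{proof}

\begin{lemma}[Refutation]
\label{lem:refute}
The second components of $\val E$ and $\val F$ are $\emptyset$ and $\{0\}$ respectively.
In particular $E\leq F$ fails in $\Mod$.
\end{lemma}
\begin{proof}
We have $\val E=(A,Q)^*$.
The language $A^*$ is dense and has the single orbit $Q$, so $W_A=\emptyset$ and $\val E=(A^*,\emptyset)$.

The language $b^*$ is thin, so the element $b^*$ has second component $Q$.
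The coefficients of the body $1+aG_1+bG_1$ of $F$ are built from $0,1,a,b,b^*$ by sums and products, so they too have second component $Q$.
Hence $\val F=(K,Q)^*(L,Q)$, where $\epsilon\in L$ and $K$ is the language of
\begin{equation}
\label{eq:return}
c:=(a+b)\big(b+(ab^*)^{n-2}a\big).
\end{equation}
This is the set of words leading from $0$ back to $0$ for the first time.
So $K^*=\{w:0\cdot w=0\}$, which is dense and induces the whole stabiliser of $0$.
Its orbits are $\{0\}$ and $Q\setminus\{0\}$, whence $W_K=\{0\}$ and $\val F=(K^*L,\{0\})$.
\end{proof}

\subsection{Wild expressions are large}
The \defname{cycle rank} $\rk(G)$ of a finite directed graph \cite{Egg63} is $0$ if $G$ is acyclic.
It is $1+\min_v\rk(G-v)$ if $G$ is strongly connected and has an edge.
Otherwise it is the largest rank of a strongly connected component, henceforth just a \defname{component}.
Passing to a subgraph does not increase the rank.

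For $0<m<n$ let $J_m$ be the graph whose vertices are the $m$-element subsets $U$ of $Q$, with edges $U\tr aU\cdot a$ and $U\tr bU\cdot b$.
It is strongly connected.
We bound its rank by a standard averaging argument, cf.~\cite{BS92}.

\begin{lemma}[Subset graphs]
\label{lem:subset}
If $n/3\leq m\leq2n/3$ then $\rk(J_m)\geq r(n)$.
\end{lemma}
\begin{proof}
The graph has $N=\binom nm\geq2^{n/3}$ vertices.
As long as some component has more than $N/2$ vertices, delete from it a vertex that lowers its rank.
This yields a set $D$ of at most $\rk(J_m)$ vertices such that every component of $J_m-D$ has at most $N/2$ vertices.

The word $a^{n-i}ba^i$ induces the transposition of $i$ and $i+1$.
So each permutation $g$ is induced by a word $w_g$ of length at most $\binom n2(n+1)<n^3/2$.
Choose a vertex $U$ and a permutation $g$ uniformly and independently.
Consider the closed path from $U$ labelled $w_gw_{g^{-1}}$.
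It passes through $U\cdot g$, which is uniformly distributed for each fixed $U$.
If the path avoids $D$ then $U$ and $U\cdot g$ lie in the same component of $J_m-D$.
So it avoids $D$ with probability at most $1/2$.

On the other hand, for fixed $g$ the path has at most $n^3$ positions, and the vertex at each is uniformly distributed.
So it meets $D$ with probability at most $n^3|D|/N$.
Hence $|D|\geq N/(2n^3)$.
\end{proof}

\begin{lemma}[Lifting, after McNaughton \cite{McN67,McN69}]
\label{lem:lift}
If $K$ is wild, then every nondeterministic finite automaton accepting $K^*$, possibly with $\epsilon$-transitions, has cycle rank at least $r(n)$.
\end{lemma}
\begin{proof}
Adding the orbits inside $W_K$ one at a time, we find a $K$-invariant set $U$ whose size $m$ satisfies $n/3<m\leq2n/3$.
Let $\Aut$ accept $K^*$.
We may assume that each state lies on an accepting run.
For a state $q$ put $\pi(q):=U\cdot w$, where $w$ leads from an initial state to $q$.
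This does not depend on $w$: if $v$ leads from $q$ to a final state then $U\cdot wv=U$, and $v$ acts injectively.
So $\pi$ maps paths of $\Aut$ to paths of $J_m$ with the same label, erasing $\epsilon$-transitions.
Say that a path of $J_m$ \emph{lifts} to a subgraph of $\Aut$ if it is the image of a path in that subgraph.

Every path $p$ of $J_m$ lifts to $\Aut$.
Indeed, treating the vertices of $J_m$ one after another and using strong connectivity, we can build a word $z$ such that the $z$-path from \emph{every} vertex contains $p$.
Since $K^*$ is dense, $z$ labels some path of $\Aut$, and the image of that path contains $p$.

By Lemma~\ref{lem:subset} it now suffices to show that if all paths of a subgraph $J$ of $J_m$ lift to a subgraph $G$ of $\Aut$, then $\rk(G)\geq\rk(J)$.
We use induction on the number of vertices of $G$, and may assume that $J$ is strongly connected and has an edge.

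All paths of $J$ lift to a single component of $G$.
For otherwise choose, for each of the $k$ components, a path that does not lift to it, and a nonempty closed path $p$ of $J$ containing all of these.
A lift of $p^k$ changes component fewer than $k$ times, so it contains a lift of $p$ within one component, a contradiction.

Let $C$ be such a component.
It has an edge, so $\rk(C)=1+\rk(C-v)$ for some $v$.
All paths of $J-\pi(v)$ lift to $C-v$.
Hence $\rk(G)\geq1+\rk(J-\pi(v))\geq\rk(J)$.
\end{proof}

\begin{lemma}[Rank of expressions]
\label{lem:rank}
For every expression $e$, possibly containing $\nu$, the rank of $\Aut_e$ is at most the depth of $e$ and at most $\log_2|e|$.
\end{lemma}
\begin{proof}
The only transition entering the subtree at a node $v$ from outside is the one from the parent of $v$.
So each component $C$ of an induced subgraph of $\Aut_e$ is connected in the syntax tree.
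If $C$ has an edge then its topmost node is a binder.
Always deleting that node gives the first bound.
Every tree with $s$ nodes has a node whose deletion leaves pieces with at most $s/2$ nodes.
Always deleting such a node gives the second bound, since $\Aut_e$ has no self-loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:sound} and~\ref{lem:refute}, the proof uses Induction on a wild expression $\mu Xe$.
Let $K$ be the first component of $e^X$.
By induction on $e$, it is the set of labels of paths in $\Aut_e$ from the root to a free occurrence of $X$.
So $\Aut_{\mu Xe}$ accepts $K^*$ when its root is the only initial and final state.
Now apply Lemmas~\ref{lem:lift} and~\ref{lem:rank}.
\end{proof}

\subsection{Comparison of left-handed and two-sided Kleene algebra}
The theory $\lKA$ extends that of idempotent semirings by $x^*=1+xx^*$ and $xy\leq y\Rightarrow x^*y\leq y$.
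The theory $\KA$ also has the mirror images of these two axioms.
Here a proof is a quantifier-free derivation from instances of the axioms by regular expressions.

The \defname{star height} of a regular expression is the nesting depth of its stars, and that of a language is the least star height of an expression for it.
We use two known results.

\begin{fact}
\label{fact:height}
A language of star height $h$ is accepted by an automaton with $\epsilon$-transitions of cycle rank at most $h$ \textup{\cite{Egg63}}.
The language of a regular expression of size $s$ has star height $O(\log s)$ \textup{\cite{GH08}}.
\end{fact}

With $c$ as in \eqref{eq:return}, put $d_0:=1$, $d_{j+1}:=1+ab^*d_j$ and $g:=c^*(1+(a+b)d_{n-2})$.
The regular expression $g$ has size $O(n)$ and star height $2$.

\begin{theorem}[Cost of left-handedness]
\label{thm:ka}
The inequality $(a+b)^*\leq g$ has a $\KA$ proof of size polynomial in $n$.
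Every $\lKA$ proof of it contains an expression of star height at least $r(n)$ and size $2^{2^{\Omega(n)}}$.
\end{theorem}
\begin{proof}
By the semiring laws $g=u_0+\dots+u_{n-1}$, where $u_0=c^*$ and $u_i=c^*(a+b)(ab^*)^{i-1}$ for $i>0$.
From $1\leq b^*$, $b^*b\leq b^*$ and $c^*c\leq c^*$ we get $u_ia\leq u_{i\cdot a}$ and $u_ib\leq u_{i\cdot b}$ for all $i$.
So $g(a+b)\leq g$.
Since $1\leq g$, right induction yields $(a+b)^*\leq g(a+b)^*\leq g$.

Now evaluate regular expressions in $\Mod$.
The first component of each value is the language of the expression.
As computed in Lemma~\ref{lem:refute}, the second components for $(a+b)^*$ and $g$ are $\emptyset$ and $\{0\}$, so the inequality fails.
By Lemma~\ref{lem:fix}, every $\lKA$ proof therefore contains an instance $xy\leq y\Rightarrow x^*y\leq y$ in which $x$ denotes a wild language.
Apply Lemma~\ref{lem:lift} and Fact~\ref{fact:height} to $x^*$.
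\end{proof}

\begin{remark}[Further equations do not help]
The doubly exponential bound persists if finitely many valid equations are added to $\lKA$ as axiom schemata.
By left-handed completeness each has a fixed $\lKA$ proof, and instantiating that proof enlarges the expressions involved by only a constant factor.
\end{remark}

\section{Optimal extraction of invariants via halving}
\label{sec:upper}

We now show that Theorem~\ref{thm:lower} is tight, up to the constant in the top exponent.

\begin{theorem}[Upper bound]
\label{thm:upper}
If $e\to\Gamma$ has a $\CRLA$ proof of size $n$, then $e\leq\sum\Gamma$ has an $\RLA$ proof of size $2^{2^{O(n)}}$.
\end{theorem}

\subsection{Coverings of automata}
An \defname{action} $P$ on an automaton $\Aut$ assigns a finite set $P_q$ to each state $q$, and a function $P_t:P_q\to P_{q'}$ to each transition $t$ from $q$ to $q'$.
Its \defname{width} is the largest $|P_q|$.
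The automaton $\Aut\ltimes P$ has states $(q,p)$ with $p\in P_q$, and $(q,p)$ has output $o(q)$.
Each transition $t:q\tr\alpha q'$ gives transitions $(q,p)\tr\alpha(q',P_t(p))$.

Corollary~\ref{cor:proj} gives $\sol{q,p}\leq\sol q$.
The converse is the expensive direction.

\begin{lemma}[Covering]
\label{lem:cover}
Let $P$ be an action of width at most $k\geq1$ on an automaton $\Aut$ of size $m$.
Then $\RLA$ proves $\sol q\leq\sol{q,p}$ for all states $(q,p)$, by a proof of size $2^{\poly(m2^k)}$.
\end{lemma}
\begin{proof}
Let $P^\sharp$ be the action with $P^\sharp_q=\pow{P_q}\times\pow{P_q}$, where transitions act by direct image on both sets.
We prove the following by induction on $j$, for all $\Aut$ and $P$.
\begin{quote}
If $P$ has width at most $2^j$, then $\RLA\vdash\sol q\leq\sol{q,U,V}$ for all states $(q,U,V)$ of $\Aut\ltimes P^\sharp$.
The proof applies Lemma~\ref{lem:bekic} a total of $O(2^j)$ times, to automata of size at most $64^{2^j}m$.
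\end{quote}

For $j=0$, the map $q\mapsto(q,\emptyset,\emptyset)$ is a projection.
The states with $P_q\neq\emptyset$ form a closed set, on which every $P_q$ is a singleton.
On this set the maps sending $q$ to $(q,P_q,\emptyset)$, $(q,\emptyset,P_q)$ and $(q,P_q,P_q)$ are also projections.
Corollary~\ref{cor:proj} gives the claim.

For $j>0$, let $\But$ be the restriction of $\Aut\ltimes P^\sharp$ to the states $(q,S,T)$ with $|S|,|T|\leq2^{j-1}$.
These form a closed set, so the expressions $\sol{q,S,T}$ are the same in both automata.
Restricting the functions $P_t$ gives two actions of width at most $2^{j-1}$:
\begin{itemize}
\item the action $P'$ on $\But$ that assigns $S$ to $(q,S,T)$;
\item the action $P''$ on $\But':=\But\ltimes(P')^\sharp$ that assigns $T$ to $(q,S,T,U_1,V_1)$.
\end{itemize}
For $U_1,V_1\subseteq S$ and $U_2,V_2\subseteq T$ we obtain
\[
\begin{array}{r@{\ \leq\ }ll}
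\sol{q,S,T}&\sol{q,S,T,U_1,V_1}&\text{by inductive hypothesis for $P'$}\\
&\sol{q,S,T,U_1,V_1,U_2,V_2}&\text{by inductive hypothesis for $P''$}\\
&\sol{q,\,U_1\cup U_2,\,V_1\cup V_2}&\text{by Corollary~\ref{cor:proj}.}
\end{array}
\]
The last step uses that direct images preserve unions.

For each $q$ choose a state $(q,S_q,T_q)$ of $\But$ with $S_q\cup T_q=P_q$, and put $u_q:=\sol{q,S_q,T_q}$.
We have shown that
\begin{equation}
\label{eq:below}
u_q\leq\sol{q,U,V}\qquad\text{for all }U,V\subseteq P_q.
\end{equation}
Now $o(q)\leq u_q$, and for each transition $t:q\tr\alpha q'$ we get from \eqref{eq:below} that
\[
\alpha u_{q'}\ \leq\ \alpha\sol{q',P_t(S_q),P_t(T_q)}\ \leq\ u_q.
\]
So $u$ is a presolution of $\Aut$, and $\sol q\leq u_q\leq\sol{q,U,V}$.
The automata $\But$ and $\But'$ have size at most $4^{2^j}4^{2^{j-1}}m=8^{2^j}m$.
The two recursive calls therefore involve automata of size at most $64^{2^{j-1}}8^{2^j}m=64^{2^j}m$.
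This completes the induction.

Finally take $j$ with $k\leq2^j<2k$, and compose with the projection $(q,\{p\},\emptyset)\mapsto(q,p)$.
The size bound follows from Lemma~\ref{lem:bekic}.
\end{proof}

The next lemma allows a \emph{set} of upper bounds at each state to serve as an invariant, as though we could form its meet.

\begin{lemma}[Invariant]
\label{lem:inv}
Let $\Aut$ be an automaton of size $m$.
For each state $q$ let $P_q$ be a set of at most $k$ expressions, each of size at most $s$.
Suppose we are given, for every $q$ and $p\in P_q$:
\begin{enumerate}
\item the inequality $o(q)\leq p$; and,
\item for each transition $q\tr\alpha q'$, an inequality $\alpha p'\leq p$ with $p'\in P_{q'}$.
\end{enumerate}
From these $\RLA$ derives $\sol q\leq p$ for all $q$ and $p\in P_q$, in size $2^{\poly(m2^k)}\poly(s)$.
\end{lemma}
\begin{proof}
The choices $p\mapsto p'$ make $P$ an action.
The given inequalities say that $u_{(q,p)}:=p$ is a presolution of $\Aut\ltimes P$.
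So $\sol q\leq\sol{q,p}\leq p$ by Lemmas~\ref{lem:cover} and~\ref{lem:bekic}.
\end{proof}

\subsection{From cyclic proofs to invariants}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every expression in the cyclic proof is the closure of a node of an expression in its conclusion.
So each sequent has size $n^{O(n)}$.
For each state $v$ of $\Aut_e$ put
\[
P_v:=\{[v]\}\cup\Big\{\sum\Delta\ :\ [v]\to\Delta\text{ occurs in the proof}\Big\}.
\]
This set has at most $n+1$ elements.
We derive the inequalities required by Lemma~\ref{lem:inv}.

For $p=[v]$ they hold because the closures form a presolution.
If $v$ is a bound occurrence of a variable with binder $v'$, then $P_v=P_{v'}$ and we take $p'=p$.
Otherwise let $p=\sum\Delta$, and follow the proof upwards from $[v]\to\Delta$ through right rules and weakenings.
These steps do not branch and cannot form a cycle.
So within $n$ steps we reach a sequent $[v]\to\Delta'$ concluding some other rule.
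The semilattice laws and Prefix give $\sum\Delta'\leq p$.
There are three cases.
\begin{itemize}
\item The rule is $\mathsf{id}$.
Then $[v]\leq p$, and we use the inequalities for $[v]$.
\item The rule is a left rule.
Then $o(v)=0$, and each transition has the form $v\tr\epsilon v'$ with $[v']\to\Delta'$ a premiss.
Take $p'=\sum\Delta'$.
\item The rule is $\mathsf k_a$.
Then $o(v)=0$, the only transition is $v\tr av'$, and the premiss is $[v']\to\Delta''$ with $\Delta'=a\Delta''$.
Take $p'=\sum\Delta''$, so that $ap'=\sum\Delta'$.
\end{itemize}
Lemmas~\ref{lem:root} and~\ref{lem:inv} now give $e=\sol{\rt_e}\leq\sum\Gamma$ within the stated size.
\end{proof}

Proof search for a valid inclusion may produce an exponentially large cyclic proof, so Theorem~\ref{thm:upper} only bounds the size of its $\RLA$ proofs by three exponentials.
Using a monoid of Boolean matrices, as in \cite{KS20}, saves one of them.

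\begin{proposition}[Valid inclusions]
\label{prop:monoid}
If $e$ and $f$ are closed, of size at most $n$, and $\lang e\subseteq\lang f$, then $e\leq f$ has an $\RLA$ proof of size $2^{2^{O(n^2)}}$.
\end{proposition}
\begin{proof}
For a word $w$ let $\rho_w$ be the set of pairs of states of $\Aut_f$ joined by a path labelled $w$.
These relations form a monoid $M$ with unit $\rho_\epsilon$ and at most $2^{n^2}$ elements.
Let $P$ be the action on $\Aut_e$ with $P_q=M$, where an $\alpha$-transition multiplies by $\rho_\alpha$ on the right.
Multiplying by any $\rho\in M$ on the left is a projection of $\Aut_e\ltimes P$ to itself, so $\sol{q,\rho_\epsilon}\leq\sol{q,\rho}$.
Hence the $\sol{q,\rho_\epsilon}$ form a presolution of $\Aut_e$, and $e\leq\sol{\rt_e,\rho_\epsilon}$.

On the states reachable from $(\rt_e,\rho_\epsilon)$, the sums $u_{(q,\rho)}:=\sum\{\sol v:(\rt_f,v)\in\rho\}$ provably form a presolution.
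The condition on transitions follows from Lemma~\ref{lem:bekic}(1).
For outputs, if $w$ leads to $(q,\rho_w)$ and $o(q)=1$, then $w\in\lang e\subseteq\lang f$, so the sum includes some $\sol v$ with $o(v)=1$.
Thus $\sol{\rt_e,\rho_\epsilon}\leq u_{(\rt_e,\rho_\epsilon)}\leq f$.
\end{proof}

\section{Completeness under hypotheses}
\label{sec:horn}

The premisses of the Invariant Lemma need not be theorems of $\RLA$.
We use this to extend completeness to arbitrary finite sets of hypotheses.

\subsection{Finite models and decidability}
A \defname{transition model} consists of a set $W$ of points, a relation $R_a$ on $W$ for each letter $a$, and a subset of $W$ for each atom.
Expressions denote subsets $\val e\subseteq W$.
Here $0$ is empty, $+$ is union, $\mu$ is the least fixed point, and $\val{ae}$ is the set of points with an $R_a$-successor in $\val e$.
By the Knaster--Tarski theorem, $\RLA$ is sound for transition models.

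\begin{theorem}[Completeness under hypotheses]
\label{thm:horn}
Let $H$ be a finite set of inequalities, and let $H$, $e$ and $f$ have total size $n$.
The following are equivalent:
\begin{enumerate}
\item $\RLA+H\vdash e\leq f$.
\item Every transition model of $H$ satisfies $e\leq f$.
\item Every transition model of $H$ with at most $2^n$ points satisfies $e\leq f$.
\end{enumerate}
They can be decided in time $2^{O(n)}$.
If they hold, there is a proof of size $2^{2^{2^{O(n)}}}$.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), which implies (3).
For the remaining implication let $\Aut$ be the disjoint union of the syntax automata of $e$, $f$ and the expressions in $H$.
Its set $N$ of states has at most $n$ elements.
For $T\subseteq N$ write $\sigma(T):=\sum_{v\in T}\sol v$.
A \emph{clause} is a pair $(T,v)$ with $T\subseteq N$ and $v\in N$.
It is \emph{provable} if $\RLA+H\vdash\sol v\leq\sigma(T)$.

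We grow a set $C$ of provable clauses in rounds.
Initially $C$ contains $(\{v\},v')$ for each transition $v\tr\epsilon v'$, and $(\{\rt_h\},\rt_g)$ for each hypothesis $g\leq h$.
These are provable by Lemmas~\ref{lem:bekic} and~\ref{lem:root}.

In each round we build a model from $C$.
Call $T\subseteq N$ \emph{saturated} if $v\in T$ whenever $(T',v)\in C$ and $T'\subseteq T$.
Each $T$ has a least saturated superset $\overline T$, and $\sigma(\overline T)\leq\sigma(T)$ is provable.
Let $W$ be the set of saturated sets.
For $T\in W$ put $T\cdot\epsilon:=T$ and
\[
T\cdot a:=\overline{\{v'\ :\ v\tr av'\text{ for some }v\in T\}}.
\]
Then $\RLA+H$ proves
\begin{equation}
\label{eq:step}
\alpha\,\sigma(T\cdot\alpha)\leq\sigma(T)\qquad\text{for }\alpha\in A\cup\{\epsilon\}.
\end{equation}
Let $R_a$ be the function $T\mapsto T\cdot a$.
Make an atom true at $T$ just if $T$ contains \emph{no} state with that output.

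By Lemma~\ref{lem:bekic} and soundness, the sets $\val{\sol v}$ are the least presolution of $\Aut$ in $\pow W$.
So $T\in\val{\sol v}$ just if some path from $v$, with label $w$ say, ends in a state whose output is an atom true at $T\cdot w$.
We claim, for $T\in W$:
\begin{enumerate}
\item[(a)] If $v\in T$ then $T\notin\val{\sol v}$.
\item[(b)] If $T\notin\val{\sol v}$ then $(T,v)$ is provable.
\end{enumerate}
For (a), a path from $v$ labelled $w$ ends in a state belonging to $T\cdot w$, whose output is therefore not true at $T\cdot w$.
For (b), apply Lemma~\ref{lem:inv} to the sets $P_v:=\{\sigma(T):T\in W\setminus\val{\sol v}\}$.
Indeed, let $T\notin\val{\sol v}$.
If $o(v)$ is an atom then it is false at $T$, so some state in $T$ has the same output and $o(v)\leq\sigma(T)$ is provable.
If $v\tr\alpha v'$ then $T\cdot\alpha\notin\val{\sol{v'}}$, and \eqref{eq:step} is the required inequality.

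The round ends by adding to $C$ all clauses given by (b).
After at most $n2^n+1$ rounds nothing new is added.
In the last model, (a) and saturation give
\[
T\notin\val{\sol v}\iff v\in T.
\]
By Lemma~\ref{lem:root} and the initial clauses, this model satisfies $H$.
Now consider $T=\overline{\{\rt_f\}}$.
If $\rt_e\notin T$ then $T\in\val e\setminus\val f$, so (3) fails.
If $\rt_e\in T$ then $e\leq\sigma(T)\leq f$ is provable, so (1) holds.

Each round is a reachability computation on $N\times W$, so the procedure takes time $2^{O(n)}$.
Each round also applies Lemma~\ref{lem:inv} once, with $m=O(n)$ and $k=2^n$, which gives the size bound.
\end{proof}

\begin{corollary}[Complexity]
Derivability in $\RLA$ from a finite set of hypotheses is \textsc{ExpTime}-complete, with the alphabet as part of the input.
\end{corollary}
\begin{proof}
Subsumption with respect to general TBoxes is \textsc{ExpTime}-hard for the description logic $\mathcal{FL}_0$, whose concepts are built from concept names, $\top$, conjunction and value restrictions $\forall a.C$ \cite{BBL05,Hof05}.
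Complementation turns these constructors into variables, $0$, $+$ and $ae$.
So that problem is a special case of Theorem~\ref{thm:horn}(2).
\end{proof}

In particular, any extension of $\RLA$ that is sound for finite transition models, for instance by meets, complements or cyclic reasoning, is conservative over it for Horn formulas.

\subsection{A third exponential}
Hypotheses can describe the automaton of Section~\ref{sec:lower} succinctly, which makes proofs longer still.

\begin{theorem}[Lower bound under hypotheses]
\label{thm:triple}
For each $m\geq1$ there are a set $H$ of inequalities of total size $O(m^2)$ and a sum $f$ of $m$ variables such that $\RLA+H\vdash E\leq f$, but every such proof, even in $\nRLA+H$, contains an expression of size at least $2^{r(3^m)}$.
\end{theorem}
\begin{proof}
Let $n=3^m$, and write $i_0,\dots,i_{m-1}$ for the ternary digits of $i\in Q$, least significant first.
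Take variables $X_{j,d}$ for $j<m$ and $d<3$.
A \emph{cube} $C$ is a subset of $Q$ defined by fixing the values of one or more digits.
Let $X_C$ be the sum of the $X_{j,d}$ such that $C$ fixes digit $j$ to $d$.

For $\alpha\in\{a,b\}$, the set $\{i:(i\cdot\alpha)_j=d\}$ is a union of cubes that together fix $O(m)$ values:
\begin{itemize}
\item For $\alpha=a$, either $i_j=d$ and some lower digit is not $2$, or $i_j=d-1\bmod3$ and all lower digits are $2$.
\item For $\alpha=b$, $j=0$ and $d<2$, either $i_0=d$ and some higher digit is not $0$, or $i_0=1-d$ and all higher digits are $0$.
\item In the remaining cases the condition is $i_j=d$.
\end{itemize}
Let $H$ contain $\alpha X_{j,d}\leq X_C$ for each of these cubes $C$, and $1\leq X_{j,d}$ for all $j,d$.
Put $f:=X_{\{0\}}$.

From $H$ we get $1\leq X_{\{i\}}$ and $\alpha X_{\{i\cdot\alpha\}}\leq X_{\{i\}}$ for all $i\in Q$.
So in any transition model of $H$ the set $\bigcap_i\val{X_{\{i\}}}$ is a prefixed point of $Z\mapsto1+aZ+bZ$, and $E\leq f$ holds.
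It is therefore provable, by Theorem~\ref{thm:horn}.

In $\Mod$, assign to $X_{j,d}$ the pair $(A^*,\{i:i_j=d\})$, which satisfies \eqref{eq:admissible}.
Then $X_C$ has value $(A^*,C)$ and $\alpha X_{j,d}$ has value $(\alpha A^*,\{i:(i\cdot\alpha)_j=d\})$, so $H$ holds.
But $E$ and $f$ have values $(A^*,\emptyset)$ and $(A^*,\{0\})$, so $E\leq f$ fails.
By Lemma~\ref{lem:sound} every proof uses Induction on a wild expression, and we conclude as for Theorem~\ref{thm:lower}.
\end{proof}

\section{Further work and discussion}

\subsection{The top exponents}
Each row of Figure~\ref{fig:summary} determines the number of exponentials, but only the first determines the order of the top exponent.
For valid inclusions it lies between $n$ and $n^2$.
The halving in Lemma~\ref{lem:cover} relies on the fact that a function cannot enlarge a set, which is false for the relations of a nondeterministic automaton.
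We do not know whether the argument can be adapted to them.

\subsection{Beyond finite words and right-linearity}
Our lower bounds apply to $\nRLA$, but our upper bounds and completeness theorem concern least fixed points only.
We have not addressed the axiomatisation of $\omega$-regular or context-free languages, which is also discussed in \cite{DD24}.
The structure $\Mod$ may be useful there, since it shows how to satisfy all instances of induction below a given complexity while refuting one of their apparent consequences.

\section{Conclusion}
We have measured both the strength and the efficiency of induction for right-linear grammars.
It proves every Horn formula valid in transition systems, so stronger principles add no such theorems.
They can, however, shorten proofs enormously.
Cycles, meets and the second induction axiom of Kleene algebra each give a doubly exponential speed-up, already for the statement that a complete automaton with only final states accepts every word.
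For cut-free cyclic proofs this speed-up is the largest possible.

\end{document}
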